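\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\QL}{\mathrm{QL}}
\newcommand{\APs}{\mathrm{AP}_{\mathrm{strip}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
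\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Regularity under diagonal flows and property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regularity conditions for the diagonal flows of a uniformly locally finite metric space $X$ define a scale of \cstar-algebras between its uniform Roe algebra and its quasi-local algebra. Braga proved that, for expanders, the algebra $\APs(X)$ given by analyticity on a strip differs from both ends of the scale. We prove that, as soon as $X$ fails property A, the algebras given by analyticity on a strip, by each Gevrey class, by smoothness, by each H\"older class and by continuity are pairwise distinct. Thus the equality of any two of them characterizes property A. This follows from a classification of the algebras associated with all non-quasianalytic rates of decay. We also show that $\APs(X)$ is larger than the uniform Roe algebra exactly when some noncompact ghost is analytic on a strip for every diagonal flow, and that this happens on a space containing no expanders, even weakly.
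\end{abstract}
\maketitle

\section{Introduction}

Let $(X,d)$ be a \emph{uniformly locally finite} (\emph{u.l.f.}) metric space, that is, $N_X(r)=\sup_x|B(x,r)|$ is finite for every $r$. Two \cstar-algebras on $\ell_2(X)$, both originating in Roe's index theory \cite{Roe}, reflect its coarse geometry. They can be described through the \emph{quasi-locality modulus}
\[
\eps^d_a(r)=\sup\{\|\chi_Aa\chi_B\|\mid A,B\subseteq X,\ d(A,B)\geq r\}
\]
of an operator $a$. The \emph{uniform Roe algebra} $\cstu(X)$ is the closure of the operators whose modulus is eventually zero, and the \emph{quasi-local algebra} $\cstql(X)$ consists of those whose modulus tends to zero. \v{S}pakula and Zhang \cite{SZ} proved that the two agree under Yu's property A, and Ozawa \cite{Oza} proved that they differ on expanders. Very recently, Fu, Li and Zhang \cite[Theorem A]{FLZ} showed that they differ on every space without property A.

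Braga \cite{Bra} initiated the study of the algebras lying between these two, and his separation results concern expanders. Our purpose is to determine for which spaces such separations hold.

\subsection{The regularity scale}
A map $h\colon X\to\R$ is \emph{coarse} if $|h(x)-h(y)|$ is bounded on each set $\{(x,y)\mid d(x,y)\leq r\}$. The \emph{orbit} of $a\in\cB(\ell_2(X))$ under $h$ is the map
\[
t\in\R\mapsto\sigma_{h,t}(a)=e^{ith}ae^{-ith}.
\]
By \cite[Theorem B]{Bra}, $\cstql(X)$ is the set of operators whose orbits under all coarse maps are norm continuous, and $\cstu(X)$ is the closure of those for which all these orbits are entire. We consider the closure of the operators whose orbit under each coarse map is
\begin{itemize}
\item of class $C^\alpha$, where $0<\alpha\leq\infty$, in the H\"older sense if $\alpha$ is finite and not an integer; we denote it by $\CP^\alpha(X)$;
\item Lipschitz; we denote it by $\LP(X)$;
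\item of Gevrey class $s\geq1$, i.e., smooth with $k$-th derivative bounded by $C^{k+1}(k!)^s$ for some $C$ and all $k$; we denote it by $\GP^s(X)$.
\end{itemize}
The constants may depend on the coarse map. These are \cstar-algebras which depend only on the coarse structure of $X$. An orbit is of Gevrey class $1$ precisely when it extends analytically to a horizontal strip, so $\GP^1(X)$ is the algebra $\APs(X)$ of \cite{Bra}. According to \cite[Theorem C]{Bra},
\begin{equation}\label{Eq.Braga}
\cstu(X)\subsetneq\APs(X)\subsetneq\cstql(X)
\end{equation}
if $X$ is a coarse disjoint union of expander graphs. Our first result splits the second inclusion into a continuum of strict ones, under the weakest possible hypothesis.

\begin{theoremi}\label{thmA}
Let $X$ be a u.l.f.\ metric space without property A. Then
\begin{align*}
\APs(X)\subsetneq\GP^s(X)\subsetneq\GP^t(X)&\subsetneq\CP^\infty(X)\\
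&\subsetneq\CP^\beta(X)\subsetneq\CP^\alpha(X)\subsetneq\cstql(X)
\end{align*}
whenever $1<s<t$ and $0<\alpha<\beta<\infty$. Moreover, $\CP^1(X)\subsetneq\LP(X)$.
\end{theoremi}

Under property A all these algebras equal $\cstu(X)$ by \cite{SZ}. Hence property A is equivalent to equality in any single one of the inclusions above. The case $\cstu(X)\neq\cstql(X)$ of \cite[Theorem A]{FLZ} is a consequence of Theorem \ref{thmA} and is not used in its proof.

\subsection{Rates of decay}
A \emph{rate} is a nonincreasing map $\omega\colon[0,\infty)\to(0,1]$ which tends to zero. It is \emph{admissible} if it satisfies the non-quasianalyticity condition
\[
\int_1^\infty\frac{\log(1/\omega(r))}{r^2}\,dr<\infty .
\]
We write $u\preceq v$ if there is $C\geq1$ with $u(r)\leq Cv(r/C)$ for all $r\geq0$. Given $h\colon X\to\R$, let $\eps_a^h$ be the modulus of $a$ for the pseudo-metric $d_h(x,y)=|h(x)-h(y)|$. Each rate gives a dynamical and a metric \cstar-algebra:
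\[
\DP_\omega(X)=\overline{\{a\mid \eps^h_a\preceq\omega\text{ for every coarse }h\}},\qquad
\QL_\omega(X)=\overline{\{a\mid \eps^d_a\preceq\omega\}}.
\]
We say that $X$ has \emph{at most exponential growth at infinity} if there is $\Lambda$ such that, for each $r\geq1$, we have $|B(x,r)|\leq\Lambda^r$ for all but finitely many $x$. This covers finitely generated groups, connected graphs of bounded degree, and coarse disjoint unions of finite connected graphs of uniformly bounded degree.

\begin{theoremi}\label{thmB}
Let $X$ be a u.l.f.\ metric space without property A, let $\omega$ be an admissible rate, and let $\omega'$ be any rate.
\begin{enumerate}
\item $\DP_\omega(X)\subseteq\DP_{\omega'}(X)$ if and only if $\omega\preceq\omega'$.
\item If $X$ has at most exponential growth at infinity, then $\QL_\omega(X)\subseteq\QL_{\omega'}(X)$ if and only if $\omega\preceq\omega'$.
\item With no assumption on growth, $\QL_{\omega'}(X)\neq\cstql(X)$.
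\end{enumerate}
\end{theoremi}

So an admissible rate can be recovered from its algebra up to rescaling. For the rates $e^{-r}$ and $(1+r)^{-\alpha}$, item (2) gives the chain $\QL_{\exp}\subsetneq\QL_\beta\subsetneq\QL_\alpha\subsetneq\cstql$, which \cite[Theorem D]{Bra} establishes for expanders. We do not know whether the growth assumption in (2) can be dropped.

The proof starts from the ghosts of Roe and Willett \cite{RW}. We color $X$ at random and use the colors to combine many copies of a ghost into one operator. Its modulus has a plateau of prescribed height and length, and no small perturbation removes this plateau. Partitioning the space so as to balance a ghost is also the plan followed in \cite{FLZ}. The use of random subspaces comes from \cite{Oza,LZZ}, and detecting decay through a trace comes from \cite{Bra}. The new points are a nonlinear paving lemma for independent colors (Lemma \ref{Lemma.Paving}) and matching upper and lower estimates for the plateau (Propositions \ref{Prop.Amplify} and \ref{Prop.Plateau}).

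\subsection{The analytic end of the scale}
The first inclusion in \eqref{Eq.Braga} is governed by a different condition. Call an operator \emph{strip analytic} if its orbit under each coarse map is analytic on a strip. Recall that an operator is a \emph{ghost} if its matrix entries vanish at infinity in $X\times X$.

\begin{theoremi}\label{thmC}
For a u.l.f.\ metric space $X$, the following are equivalent.
\begin{enumerate}
\item Both inclusions in \eqref{Eq.Braga} are strict.
\item $\cstu(X)\neq\APs(X)$.
\item There is a noncompact strip analytic ghost on $\ell_2(X)$.
\end{enumerate}
\end{theoremi}

Failure of property A does not imply these conditions (Proposition \ref{Prop.Cube}). On the other hand, they do not require expanders. A space $X$ \emph{weakly contains expanders} if there are a sequence of expander graphs $(\Lambda_i)_i$ and uniformly Lipschitz maps $f_i\colon\Lambda_i\to X$ with $\max_x|f_i^{-1}(x)|/|\Lambda_i|\to0$.

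\begin{theoremi}\label{thmD}
There is a coarse disjoint union of finite connected graphs of degree at most $4$ which satisfies \eqref{Eq.Braga} and does not weakly contain expanders.
\end{theoremi}

\section{Preliminaries}

Throughout, $(X,d)$ is u.l.f.\ and $a_{xy}=\langle a\delta_y,\delta_x\rangle$. If $K$ is a Hilbert space, an operator $a$ on $\ell_2(X)$ also acts on $\ell_2(X,K)$ as $a\otimes1$. The letter $C$ denotes constants which may change from line to line.

\subsection{Moduli and orbits}
The modulus $\eps_a^\rho$ makes sense for any pseudo-metric $\rho$ on $X$, infinite values allowed, and for operators between spaces of the form $\ell_2(X,K)$. It is unchanged by taking adjoints. Splitting the identity along $\{x\mid\rho(x,A)<r\}$ gives
\begin{equation}\label{Eq.Product}
\eps^\rho_{ab}(2r)\leq\|a\|\eps^\rho_b(r)+\|b\|\eps^\rho_a(r).
\end{equation}
The modulus of a direct sum of operators supported on disjoint subsets of $X$ is the supremum of their moduli.

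The next lemma is a version of the classical theorems of Jackson and Bernstein.

\begin{lemma}\label{Lemma.Orbits}
Let $h\colon X\to\R$, $a\in\cB(\ell_2(X))$ and $f(t)=\sigma_{h,t}(a)$.
\begin{enumerate}
\item If $k\in\N$ and $S=\|a\|+\sum_{j\geq0}2^{jk}\eps^h_a(2^j)$ is finite, then $f$ is $C^k$ and $\sup_t\|f^{(k)}(t)\|\leq32\cdot4^kS$.
\item Let $0<\alpha<\beta<\infty$. If $\eps_a^h(r)=O(r^{-\beta})$, then $f$ is $C^\alpha$. If $f$ is $C^\alpha$, then $\eps^h_a(r)=O(r^{-\alpha})$. If $f$ is $C^1$, then $\eps_a^h(r)=o(1/r)$.
\item For $s\geq1$, $f$ is of Gevrey class $s$ if and only if $\eps_a^h\preceq\exp(-r^{1/s})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>0$ let $I_i=h^{-1}([ir,(i+1)r))$ and $a_r=\sum_{|i-j|\leq1}\chi_{I_i}a\chi_{I_j}$. Then $\|a_r\|\leq3\|a\|$ and $a_r$ has $d_h$-propagation at most $2r$. Take independent fair bits $(\theta_i)_{i\in\Z}$. Let $A$ be the union of the $I_i$ with $\theta_i=1$, and let $B$ be the union of the $I_j$ with $\theta_{j-1}=\theta_j=\theta_{j+1}=0$. Then $d_h(A,B)\geq r$, and comparing entries gives $a-a_r=16\,\E[\chi_Aa\chi_B]$. So $\|a-a_r\|\leq16\eps^h_a(r)$. If $\eps_a^h$ tends to zero, we obtain
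\[
a=a_1+\sum_{j\geq0}b_j,\qquad b_j=a_{2^{j+1}}-a_{2^j},\qquad\|b_j\|\leq32\eps_a^h(2^j),
\]
where $b_j$ has $d_h$-propagation at most $2^{j+2}$.

Suppose $b$ has $d_h$-propagation at most $R$. Bernstein's inequality, applied to coefficients at finitely supported vectors, shows that the orbit of $b$ is smooth with $k$-th derivative bounded by $R^k\|b\|$. This gives (1). It also shows that the orbit of $b_j$ has $C^\alpha$-norm $O(2^{j\alpha}\|b_j\|)$, which gives the first claim in (2). As $\sup_rr^k\exp(-\gamma r^{1/s})\leq(s/\gamma)^{sk}(k!)^s$ for $\gamma>0$, the ``if'' part of (3) follows from (1).

For the converses, write $\hat\phi(\theta)=\int\phi(t)e^{it\theta}dt$. The weak integral $\int\phi(t)f(t/r)dt$ has entries $\hat\phi((h(x)-h(y))/r)a_{xy}$ and norm at most $\|\phi\|_1\|a\|$. Choose a Schwartz function $\phi$ such that $\hat\phi$ is supported in $(-1,1)$ and equals $1$ near $0$. Then
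\[
\eps_a^h(r)\leq\Big\|\int\phi(t)\big(f(t/r)-a\big)dt\Big\|.
\]
The moments of $\phi$ of positive order vanish, and $f^{(k)}(t)=\sigma_{h,t}(f^{(k)}(0))$ has constant norm. So Taylor's formula, together with dominated convergence in the $C^1$ case, gives the rest of (2).

Finally, choose $\phi\in L_1(\R)$ with $\hat\phi(\theta)=1/(i\theta)$ for $|\theta|\geq1$. It exists because a smooth function with these values lies in $L_2$ together with its derivative. Applying the corresponding Schur multiplier $k$ times to $f^{(k)}(0)$ gives
\[
\eps_a^h(r)\leq(\|\phi\|_1/r)^k\|f^{(k)}(0)\|.
\]
Taking $k=\lfloor\gamma r^{1/s}\rfloor$ with $\gamma$ small completes the proof of (3).
\end{proof}

\subsection{Ghosts}
Property A is equivalent to the operator norm localization property \cite{Sak}. We use its failure only through the following consequence of \cite[Lemma 4.2]{RW}.

\begin{lemma}[Roe--Willett]\label{Lemma.RW}
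Suppose $X$ fails property A. There are $R_0>0$, $\kappa\in(0,1)$, pairwise disjoint finite sets $X_n\subseteq X$, and positive norm one operators $H_n$ on $\ell_2(X_n)$ of propagation at most $R_0$ with the following property. For each $S>0$ and all large $n$, we have $\|\chi_BH_n\chi_B\|\leq\kappa$ whenever $\diam(B)\leq S$.
\end{lemma}

\begin{definition}
A \emph{ghost sequence} is a sequence of positive norm one operators $G_n$ on $\ell_2(X_n)$, where the $X_n\subseteq X$ are finite and pairwise disjoint, such that $\bigoplus_nG_n\in\cstu(X)$ and $\max_x\|G_n\delta_x\|\to0$.
\end{definition}

In the setting of Lemma \ref{Lemma.RW}, let $\varphi\colon[0,1]\to[0,1]$ be continuous, with $\varphi=0$ on $[0,\kappa]$ and $\varphi(1)=1$. As observed in \cite{RW}, $(\varphi(H_n))_n$ is then a ghost sequence. Indeed, $\varphi$ is a uniform limit of polynomials $q$, and $q(H_n)\delta_x=q(\chi_BH_n\chi_B)\delta_x$ for $B=B(x,R_0\deg q)$.

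\subsection{Cutoff functions and random subspaces}
We need two known facts, whose short proofs are recalled in Appendix \ref{Appendix}. The first is a form of Ingham's theorem \cite{Ing}. The second is contained in \cite[Proposition 6.3]{LZZ}.

\begin{lemma}\label{Lemma.Cutoff}
Let $\omega$ be an admissible rate and $\kappa'\in(0,1)$. There are $C>0$ and a continuous $\varphi\colon[0,1]\to[0,1]$, with $\varphi=0$ on $[0,\kappa']$ and $\varphi(1)=1$, whose uniform distance to the polynomials of degree less than $r$ is at most $C\omega(r)^3$ for all $r>0$.
\end{lemma}

\begin{lemma}\label{Lemma.Frame}
There is a universal $C$ such that, if $1\leq N\leq k/16$, then some rank $N$ projection $p$ on $\C^k$ satisfies
\[
\|\chi_Jp\|^2\leq C\Big(\frac Nk+\frac{|J|}{k}\log\frac{ek}{|J|}\Big)
\]
for all nonempty $J\subseteq[k]=\{1,\dots,k\}$.
\end{lemma}

\section{A nonlinear paving lemma}

Let $K$ be a finite dimensional Hilbert space. A \emph{gauge} is a $1$-Lipschitz positively homogeneous map $\psi\colon K\to[0,\infty)$. In this section we color the points at random with $k$ colors and discard a few of them. We show that each color then carries at most a constant multiple of its share of $\sum_x\psi(\zeta(x))^2$, up to a small error, simultaneously for all $\zeta$ in the image of the unit ball under a ghost.

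A related partition, for absolute values of quadratic forms, is obtained in \cite[Proposition 3.1]{FLZ} from matrix discrepancy. We will use that our colors are independent. The proof below combines the perceptron argument with a union bound over connected sets, as in Bilu and Linial \cite{BL}.

\begin{lemma}\label{Lemma.Paving}
Let $\Psi$ be a finite set of gauges on $K$, $k\in\N$ and $\delta>0$. The following holds for all sufficiently large $\Delta$. Let $F$ be a finite set and let $Q$ be a self-adjoint operator on $\ell_2(F)$ with at most $\Delta$ nonzero entries in each row and $\max_x\|Q\delta_x\|\leq(\log\Delta)^{-2}$. Then each coloring $c\colon F\to[k]$ can be assigned a set $Y\subseteq F$ so that:
\begin{enumerate}
\item for $c$ uniformly random, $\Pr(x\notin Y)\leq\delta$ for each $x\in F$;
\item for all $c$, $j\in[k]$, $\psi\in\Psi$ and $\eta\in\ell_2(F,K)$, the set $Z_j=Y\cap c^{-1}(j)$ satisfies
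\[
\sum_{x\in Z_j}\psi(Q\eta(x))^2\leq\frac{50}{k}\sum_{x\in F}\psi(Q\eta(x))^2+\delta\|\eta\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps=(\log\Delta)^{-4}\leq1$. Fix a finite set $\mathcal E$ of unit vectors in $K$ such that $\max_{v\in\mathcal E}\mathrm{Re}\langle z,v\rangle\geq\|z\|/2$ for all $z\in K$. A \emph{pattern} is a finite multiset $\nu$ of elements of $F\times\mathcal E$. We associate with it the function
\[
g_\nu=\frac1{2\eps}\sum_{(x,v)\in\nu}Q^2(\delta_x\otimes v)\in\ell_2(F,K).
\]

\emph{Step 1: approximation by patterns.} We claim that for every $\eta$ there is a pattern $\nu$ with
\begin{equation}\label{Eq.Pattern}
|\nu|\leq4\eps\|\eta\|^2\quad\text{and}\quad\max_x\|Q\eta(x)-g_\nu(x)\|\leq1.
\end{equation}
Start with $\eta'=\eta$ and the empty pattern. If $\|Q\eta'(x)\|>1$ for some $x$, choose $v\in\mathcal E$ with $\mathrm{Re}\langle Q\eta'(x),v\rangle\geq1/2$, add $(x,v)$ to $\nu$, and subtract $(2\eps)^{-1}Q(\delta_x\otimes v)$ from $\eta'$. This preserves the identity $Q\eta'=Q\eta-g_\nu$ and lowers $\|\eta'\|^2$ by at least $\frac1{2\eps}-\frac1{4\eps}=\frac1{4\eps}$. So the process stops after at most $4\eps\|\eta\|^2$ steps.

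\emph{Step 2: the set $Y$.} Make $F$ a graph by joining distinct $x,y$ when $Q_{xy}\neq0$. Its balls of radius $4$ have at most $\Delta^5$ points. Link two elements of a pattern if their points are at distance at most $4$. This divides each pattern $\nu$ into connected components $\nu_i$, and the functions $g_{\nu_i}$ have disjoint supports.

For a given $x$, there are at most $(2|\mathcal E|\Delta^5)^{2m}\leq\Delta^{12m}$ connected patterns of size $m$ with $g_\nu(x)\neq0$. Indeed, such a pattern has an element within distance $2$ of $x$. It is determined by a walk with $2m-1$ terms around a spanning tree, starting at that element, in which first visits are marked.

Let $L(\nu,\psi)=\{x\mid\psi(g_\nu(x))>3\}$. Call a connected pattern $\nu$ \emph{bad} for $c$ if, for some $j$ and $\psi$,
\[
|L(\nu,\psi)\cap c^{-1}(j)|>\frac2k|L(\nu,\psi)|+13|\nu|\log\Delta .
\]
Since $\E\exp|L\cap c^{-1}(j)|\leq\exp(2|L|/k)$ for every $L\subseteq F$, this has probability at most $k|\Psi|\Delta^{-13|\nu|}$. Let $Y$ be the set of points at which $g_\nu$ vanishes for all bad $\nu$. Then
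\[
\Pr(x\notin Y)\leq k|\Psi|\sum_{m\geq1}\Delta^{-m}\leq\delta
\]
for large $\Delta$. Bad components contribute nothing on $Y$. Summing over the other components, we see that every pattern satisfies
\begin{equation}\label{Eq.Count}
|L(\nu,\psi)\cap Z_j|\leq\frac2k|L(\nu,\psi)|+13|\nu|\log\Delta .
\end{equation}

\emph{Step 3: integration over levels.} Fix $\eta$, $j$ and $\psi$, and write $u(x)=\psi(Q\eta(x))$. For $t>0$, let $\eta_t$ be the restriction of $\eta$ to $\{y\mid t/\Delta<\|\eta(y)\|\leq t\Delta\}$. Let $O_t$ be the set of $x$ such that $Q_{xy}\neq0$ for some $y$ with $\|\eta(y)\|>t\Delta$. As the entries of $Q$ have modulus at most $1$, we have $\|Q\eta(x)-Q\eta_t(x)\|\leq t$ outside $O_t$.

Let $\nu$ be the pattern given by \eqref{Eq.Pattern} for $\eta_t/t$. Then $|u(x)/t-\psi(g_\nu(x))|\leq2$ outside $O_t$. Hence
\[
\{u>5t\}\subseteq L(\nu,\psi)\cup O_t\quad\text{and}\quad L(\nu,\psi)\subseteq\{u>t\}\cup O_t,
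\]
and \eqref{Eq.Count} yields
\[
|\{u>5t\}\cap Z_j|\leq\frac2k|\{u>t\}|+3|O_t|+52\eps\log\Delta\cdot\frac{\|\eta_t\|^2}{t^2}.
\]
Multiply by $2t$ and integrate over $t>0$. We have
\[
\int_0^\infty2t|O_t|\,dt\leq\frac{\|\eta\|^2}{\Delta}\quad\text{and}\quad\int_0^\infty\frac{2\|\eta_t\|^2}{t}\,dt=4\log\Delta\cdot\|\eta\|^2 .
\]
Therefore
\[
\frac1{25}\sum_{x\in Z_j}u(x)^2\leq\frac2k\sum_{x\in F}u(x)^2+\Big(\frac3\Delta+\frac{208}{(\log\Delta)^2}\Big)\|\eta\|^2,
\]
which gives (2) for large $\Delta$.
\end{proof}

\begin{corollary}\label{Cor.Paving}
Let $(G_n)_n$ be a ghost sequence and let $\Psi,k,\delta$ be as above. For all large $n$, the conclusion of Lemma \ref{Lemma.Paving} holds with $F=X_n$, with $G_n$ in place of $Q$, and with $200$ in place of $50$.
\end{corollary}

\begin{proof}
Fix $\theta>0$ with $3232\theta^2\leq\delta/2$. Approximate $\bigoplus_nG_n$ by a self-adjoint operator of finite propagation and compress it to each $X_n$. This gives $D\geq2$ and self-adjoint operators $G_n'$ on $\ell_2(X_n)$, with at most $D$ nonzero entries in each row, such that $\|G_n-G'_n\|\leq\theta$. Choose $S\in\N$ so large that $\Delta=D^S$ works in Lemma \ref{Lemma.Paving} for $\delta/4$ and $(2/3)^S\leq(\log\Delta)^{-2}$.

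For large $n$, we have $\|G_n'\chi_B\|\leq2\theta$ whenever $|B|\leq\Delta$. So $Q=(G'_n/3\theta)^S$ satisfies $\|Q\delta_x\|\leq(2/3)^S$, and the lemma applies to it. Let $P$ be the spectral projection of $G_n'$ for $\{|t|\geq3\theta\}$. Given $\eta$, we can write $PG_n\eta=Q\eta'$ with $\|\eta'\|\leq\|\eta\|$, and then $\|G_n\eta-Q\eta'\|\leq4\theta\|\eta\|$. Apply the lemma to $\eta'$, and replace $Q\eta'$ by $G_n\eta$ on both sides using $\psi(z)^2\leq2\psi(z')^2+2\|z-z'\|^2$. The constant becomes $200$ and the error is at most $(\delta/2+3232\theta^2)\|\eta\|^2$.
\end{proof}

\section{Amplification of ghosts}

We now pack $N$ copies of a ghost into $\ell_2(X_n)$. Item (2) below bounds the loss of quasi-locality. Item (3) says that a loss of size $\sqrt\tau$ really occurs and survives perturbation.

\begin{proposition}\label{Prop.Amplify}
There is a universal integer $C_0\geq16$ with the following property. Let $(G_n)_n$ be a ghost sequence and let $\xi_n$ be unit vectors with $G_n\xi_n=\xi_n$. Let $d'$ be a metric on $X$, and let $R>0$ and $V,N,k\in\N$ satisfy
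\begin{equation}\label{Eq.Parameters}
C_0V\leq N\leq k/C_0,\qquad |B_{d'}(x,R)|\leq V\ \text{ for all but finitely many }x.
\end{equation}
Put $\tau=N/k$. Then, for all large $n$, there are an $N$-dimensional Hilbert space $K$ and an operator $U\colon\ell_2(X_n,K)\to\ell_2(X_n)$ such that:
\begin{enumerate}
\item $\|U\|\leq\sqrt k$, and $\chi_AU=U\chi_A$ for all $A\subseteq X_n$.
\item $\|\chi_AUG_n\eta\|\leq C_0\big(\|\chi_AG_n\eta\|^{1/3}+\sqrt\tau\big)$ whenever $A\subseteq X_n$ and $\|\eta\|\leq1$.
\item Let $T$ be a contraction on $\ell_2(X_n)$ with $T\xi_n=\xi_n$, and let $W=UG_nT$. If $b\in\cB(\ell_2(X_n))$ and $\|32WW^*-b\|\leq1$, then there are $A,B\subseteq X_n$ with $d'(A,B)\geq R$ and $\|\chi_Ab\chi_B\|\geq\sqrt\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $C$ is universal and does not depend on $C_0$. Let $p$ be given by Lemma \ref{Lemma.Frame} and let $K\subseteq\C^k$ be its range. Apply Corollary \ref{Cor.Paving} with $\delta=\tau/(4k^2)$ to the gauges
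\[
z\mapsto\tfrac12\big(|z_j|-\lambda k^{-1/2}\|z\|\big)_+,\qquad j\in[k],\quad\lambda=0,1,2,\dots.
\]
They form a finite set, since they vanish for $\lambda\geq\sqrt k$.

Write $\xi=\xi_n$ and $\mu(A)=\|\chi_A\xi\|^2$. Given a coloring $c$, let $M_j=\{x\in X_n\mid d'(x,c^{-1}(j))\leq R\}$. For large $n$, we can choose $c$ so that
\begin{equation}\label{Eq.Choice}
\frac1{2k}\leq\mu(Z_j)\leq\frac2k\ \text{ for all }j,\qquad
\sum_{i\neq j}|p_{ij}|^2\mu(Z_i\cap M_j)\leq\frac{2NV}{k^2}.
\end{equation}
To see this, note that $|\xi(x)|\leq\|G_n\delta_x\|$, so the atoms of $\mu$ are uniformly small. By Chebyshev's inequality, all the numbers $\mu(c^{-1}(j))$ lie in $[\frac3{4k},\frac2k]$ with probability tending to $1$. The event $\mu(X_n\setminus Y)>\frac1{4k}$ has probability at most $4k\delta\leq1/4$. For $i\neq j$, independence gives $\Pr(c(x)=i,\ x\in M_j)\leq V/k^2$. As $\sum_{i,j}|p_{ij}|^2=N$, the last inequality in \eqref{Eq.Choice} fails with probability at most $1/2$.

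Define $U\zeta(x)=\sqrt k\,\zeta(x)_j$ for $x\in Z_j$, and $U\zeta(x)=0$ for $x\notin Y$. Then (1) holds.

Let $\zeta=G_n\eta$ with $\|\eta\|\leq1$. Corollary \ref{Cor.Paving} gives
\begin{multline}\label{Eq.Tails}
\sum_{x\in Z_j}\big(|U\zeta(x)|-\lambda\|\zeta(x)\|\big)_+^2\\
\leq200\sum_{x\in X_n}\big(|\zeta(x)_j|-\lambda k^{-1/2}\|\zeta(x)\|\big)_+^2+\frac\tau k .
\end{multline}
Taking $\lambda=0$ and using Lemma \ref{Lemma.Frame} with $J=\{j\}$, we get
\begin{equation}\label{Eq.OneColor}
\|UG_n\|^2\leq201\quad\text{and}\quad\|\chi_{Z_j}UG_n\|^2\leq C\Big(\tau+\frac{\log(ek)}k\Big).
\end{equation}
Now let $\lambda\geq1$. For $z\in K$, the set $J=\{j\mid|z_j|>\lambda k^{-1/2}\|z\|\}$ has at most $k/\lambda^2$ elements. As $\lambda^{-2}\log(e\lambda^2)\leq2/\lambda$, Lemma \ref{Lemma.Frame} gives $\|\chi_Jz\|^2\leq C(\tau+1/\lambda)\|z\|^2$. Summing \eqref{Eq.Tails} over $j$, we conclude that
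\[
\|\chi_AU\zeta\|\leq\lambda\|\chi_A\zeta\|+C\big(\sqrt\tau+\lambda^{-1/2}\big).
\]
The choice $\lambda=\lceil\|\chi_A\zeta\|^{-2/3}\rceil$ proves (2); if $\chi_A\zeta=0$, use (1) instead.

It remains to prove (3). Define $\Xi\colon\C^k\to\ell_2(X_n)$ by $\Xi e_j=\sqrt k\chi_{Z_j}\xi$. By \eqref{Eq.Choice}, $\frac12\leq\Xi^*\Xi\leq2$. For $z\in K$ we have $W(\xi\otimes z)=\Xi z$, so $WW^*\geq\Xi p\Xi^*$. The positive functional
\[
\phi(b)=\frac1N\Tr(p\Xi^*b\Xi)=\frac1N\sum_{j}\langle b\Xi e_j,\Xi pe_j\rangle
\]
has norm at most $2$, and $\phi(WW^*)\geq\frac1N\Tr((p\Xi^*\Xi p)^2)\geq\frac14$. So any $b$ as in (3) satisfies $|\phi(b)|\geq6$. It also satisfies $\|b\|\leq C$, by \eqref{Eq.OneColor}. Decompose
\[
\Xi pe_j=p_{jj}\Xi e_j+\chi_{M_j\setminus Z_j}\Xi pe_j+\chi_{X_n\setminus M_j}\Xi pe_j,
\]
and write $\phi(b)=\phi_1+\phi_2+\phi_3$ accordingly. Since $\sum_jp_{jj}=N$, \eqref{Eq.OneColor} gives
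\[
|\phi_1|\leq2\max_j\|\chi_{Z_j}b\chi_{Z_j}\|\leq2+C\Big(\tau+\frac{\log(ek)}k\Big).
\]
We have $\sum_j\|\Xi e_j\|^2\leq2k$ and $\sum_j\|\Xi pe_j\|^2\leq2N$, while \eqref{Eq.Choice} gives $\sum_j\|\chi_{M_j\setminus Z_j}\Xi pe_j\|^2\leq2NV/k$. By the Cauchy--Schwarz inequality,
\[
|\phi_2|\leq2\|b\|\sqrt{V/N}\quad\text{and}\quad|\phi_3|\leq\frac2{\sqrt\tau}\max_j\|\chi_{X_n\setminus M_j}b\chi_{Z_j}\|.
\]
If $C_0$ is large enough, \eqref{Eq.Parameters} forces $|\phi_1|\leq3$ and $|\phi_2|\leq1$. Hence $|\phi_3|\geq2$, and we may take $A=X_n\setminus M_j$ and $B=Z_j$ for a suitable $j$.
\end{proof}

From here to the end of Section \ref{Section.Strict}, we assume that $X$ fails property A and use the notation of Lemma \ref{Lemma.RW}. Let $\rho$ be the path metric of the graph on $X$ joining distinct points at distance at most $R_0$. Then $d\leq R_0\rho$, and every coarse map is Lipschitz for $\rho$. Thus
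\begin{equation}\label{Eq.Rho}
\eps_a^d(r)\leq\eps_a^\rho(r/R_0)\quad\text{and}\quad\eps^h_a(r)\leq\eps^\rho_a(r/L_h)
\end{equation}
for all $a$ and all coarse $h$, where $L_h>0$ depends only on $h$.

For the ghosts coming from Lemma \ref{Lemma.RW}, the loss $\sqrt\tau$ disappears beyond distance $C\log k$.

\begin{proposition}\label{Prop.Plateau}
For each admissible rate $\omega$ there is $C$ such that the following holds. Let $d',R,V,N,k$ satisfy \eqref{Eq.Parameters} and let $\tau=N/k$. For all large $n$ there is $a\in\cB(\ell_2(X_n))$ such that:
\begin{enumerate}
\item $\eps_a^\rho(r)\leq C\omega(r/C)+C\sqrt\tau\,\chi_{[0,C\log k]}(r)$ for all $r\geq0$;
\item if $b\in\cB(\ell_2(X_n))$ and $\|a-b\|\leq1$, there are $A,B\subseteq X_n$ with $d'(A,B)\geq R$ and $\|\chi_Ab\chi_B\|\geq\sqrt\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\kappa<\kappa_1<\kappa_2<1$. Let $G_n=\varphi_0(H_n)$, where $\varphi_0\colon[0,1]\to[0,1]$ is continuous, vanishes on $[0,\kappa]$ and equals $1$ on $[\kappa_1,1]$. Let $\xi_n$ be a unit vector fixed by $H_n$, and let $U$ be given by Proposition \ref{Prop.Amplify}. Take $\varphi$ from Lemma \ref{Lemma.Cutoff} with $\kappa'=\kappa_2$, and put
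\[
T=\varphi(H_n),\qquad W=UG_nT=UT,\qquad a=32WW^*.
\]
Then (2) follows from Proposition \ref{Prop.Amplify}(3). As $H_n$ has $\rho$-propagation at most $1$, we have $\eps_T^\rho\leq C\omega^3$. So Proposition \ref{Prop.Amplify}(2) gives
\begin{equation}\label{Eq.Near}
\|W\|\leq\|UG_n\|\leq2C_0\quad\text{and}\quad\eps^\rho_W(r)\leq C\big(\omega(r)+\sqrt\tau\big).
\end{equation}

For large distances, consider the polynomials
\[
q_m(t)=\sum_{i\geq m(\kappa_1+\kappa_2)/2}\binom mi t^i(1-t)^{m-i},
\]
which map $[0,1]$ into itself. Let $\gamma=(\kappa_2-\kappa_1)^2/2$. By Hoeffding's inequality, $q_m\leq e^{-\gamma m}$ on $[0,\kappa_1]$ and $1-q_m\leq e^{-\gamma m}$ on $[\kappa_2,1]$. If $m\geq(\log k)/(2\gamma)$, then
\begin{align*}
\|Uq_m(H_n)\|&\leq\|UG_n\|+\sqrt k\,\|(1-G_n)q_m(H_n)\|\leq2C_0+1,\\
\|W-Uq_m(H_n)T\|&=\|UG_n(1-q_m(H_n))T\|\leq2C_0e^{-\gamma m}.
\end{align*}
The operator $Uq_m(H_n)$ has $\rho$-propagation at most $m$. So, for such $m$,
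\begin{equation}\label{Eq.Far}
\eps_W^\rho(2m)\leq(2C_0+1)\eps^\rho_T(m)+2C_0e^{-\gamma m}\leq C\omega(m).
\end{equation}
Here we used that admissibility and monotonicity imply $\log(1/\omega(r))=o(r)$. Item (1) now follows from \eqref{Eq.Product}, \eqref{Eq.Near} and \eqref{Eq.Far}.
\end{proof}

\section{Strict inclusions along the regularity scale}\label{Section.Strict}

We first assemble the operators of Proposition \ref{Prop.Plateau} along a sequence of scales.

\begin{lemma}\label{Lemma.Assemble}
Let $\omega$ be an admissible rate and let $d'\geq d$ be a metric on $X$. Let $R_m\geq1$ increase to infinity, let $0<s_m\leq C_0^{-1/2}$, and let $V_m\in\N$ satisfy $|B_{d'}(x,R_m)|\leq V_m$ for all but finitely many $x$. Then there are $C$ and a bounded operator $a=\bigoplus_ma_m$, with blocks on disjoint finite sets, such that:
\begin{enumerate}
\item $\eps^\rho_{a_m}(r)\leq C\omega(r/C)+Cs_m\chi_{[0,C\log(V_m/s_m)]}(r)$ for all $m$ and $r$;
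\item if $\|a-b\|\leq1$, there is $h\colon X\to\R$, $1$-Lipschitz for $d'$, with $\eps_b^h(R_m)\geq s_m$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{Prop.Plateau} with $R=R_m$, $V=V_m$, $N=C_0V_m$ and $k=\lfloor N/s_m^2\rfloor$. Then $s_m^2\leq\tau\leq2s_m^2$ and $\log k\leq4\log(V_m/s_m)$. We obtain $a_m$ on $\ell_2(X_{n_m})$ satisfying (1). Bounded sets are finite, so we may choose $n_m$ so large that $d(X_{n_m},X_{n_l})\geq R_m$ for all $l<m$.

If $\|a-b\|\leq1$, compressing to $X_{n_m}$ gives $A_m,B_m\subseteq X_{n_m}$ with $d'(A_m,B_m)\geq R_m$ and $\|\chi_{A_m}b\chi_{B_m}\|\geq s_m$. The map $h=d'(\cdot,\bigcup_lB_l)$ vanishes on $B_m$ and is at least $R_m$ on $A_m$.
\end{proof}

The next observation is the reason why the dynamical statements need no assumption on growth.

\begin{lemma}\label{Lemma.Metric}
There is a metric $d'\geq d$ on $X$ whose $1$-Lipschitz maps are coarse for $d$ and which satisfies $|B_{d'}(x,r)|\leq2e^r$ for all $x$ and $r$.
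\end{lemma}

\begin{proof}
Choose an increasing sequence $w_i\geq i$ with $\sum_{i\geq1}N_X(i)e^{-w_i}\leq1/2$. Give a step between distinct points $x,y$ the length $w_{\lceil d(x,y)\rceil}$, and let $d'$ be the resulting path metric. Then $d(x,y)\leq d'(x,y)\leq w_{\lceil d(x,y)\rceil}$ for $x\neq y$. The sum of $e^{-\mathrm{length}}$ over all finite chains starting at a given point is at most $2$, which gives the bound on balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\omega\preceq\omega'$, the inclusions in (1) and (2) hold by definition. Otherwise there are $R_m$ with
\[
\omega(R_m)>m\,\omega'(R_m/m)\quad\text{for all }m.
\]
Necessarily $R_m\to\infty$. The inequality persists after passing to a subsequence and relabeling. So we may assume that $R_m\geq1$ is increasing and that $s_m=\omega(R_m)\leq C_0^{-1/2}$.

For (1), apply Lemma \ref{Lemma.Assemble} with the metric of Lemma \ref{Lemma.Metric} and $V_m=\lceil2e^{R_m}\rceil$. Then $\log(V_m/s_m)=O(R_m)$. Since $s_m\leq\omega(r/C)$ for $r\leq CR_m$, we get $\eps^\rho_a\preceq\omega$. By \eqref{Eq.Rho}, $a\in\DP_\omega(X)$. If $\|a-b\|\leq1$, there is a coarse $h$ with $\eps^h_b(R_m)>m\omega'(R_m/m)$ for all $m$, so $\eps_b^h\not\preceq\omega'$. Hence $a\notin\DP_{\omega'}(X)$.

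For (2), argue in the same way with $d'=d$ and $V_m=\lceil\Lambda^{R_m}\rceil$, noting that $\eps^d_b\geq\eps_b^h$ when $h$ is $1$-Lipschitz for $d$.

For (3), choose $R_m$ increasing so fast that $s_m=m\omega'(R_m/m)$ is at most $C_0^{-1/2}$ and tends to zero. Apply Lemma \ref{Lemma.Assemble} with $d'=d$ and $V_m=N_X(R_m)$. As $s_m\to0$, the operator $a$ is quasi-local. As before, $a\notin\QL_{\omega'}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{Lemma.Orbits}(3), $\GP^s(X)=\DP_{\exp(-r^{1/s})}(X)$ for $s\geq1$. The rate $\exp(-r^{1/t})$ is admissible for $t>1$. So Theorem \ref{thmB} gives $\GP^s(X)\subsetneq\GP^t(X)$ for $1\leq s<t$. If $\alpha<\alpha'<\beta$, then Lemma \ref{Lemma.Orbits}(2) and Theorem \ref{thmB} give
\[
\CP^\beta(X)\subseteq\DP_{(1+r)^{-\beta}}(X)\subsetneq\DP_{(1+r)^{-\alpha'}}(X)\subseteq\CP^\alpha(X).
\]
The other inclusions in the chain are then strict, because $\GP^{t+1}(X)\subseteq\CP^\infty(X)\subseteq\CP^{\beta+1}(X)$ and $\CP^{\alpha/2}(X)\subseteq\cstql(X)$.

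A $C^1$ orbit has a derivative of constant norm, so $\CP^1(X)\subseteq\LP(X)$. Apply Lemma \ref{Lemma.Assemble} with the metric of Lemma \ref{Lemma.Metric} and
\[
\omega(r)=(1+r)^{-2},\quad R_m=C_0m,\quad s_m=1/R_m,\quad V_m=\lceil2e^{R_m}\rceil.
\]
For each coarse $h$, the sums $\sum_{j\geq 0}2^j\eps^h_{a_m}(2^j)$ are bounded uniformly in $m$. By Lemma \ref{Lemma.Orbits}(1), the orbits of the $a_m$ are uniformly Lipschitz, so $a\in\LP(X)$. If $\|a-b\|\leq1$, then $\eps_b^h(R_m)\geq1/R_m$ for some coarse $h$ and all $m$. By Lemma \ref{Lemma.Orbits}(2), the orbit of $b$ under $h$ is not $C^1$. Hence $a\notin\CP^1(X)$.
\end{proof}

\section{Analyticity on a strip and the uniform Roe algebra}

In this section $X$ is again an arbitrary u.l.f.\ metric space. By Lemma \ref{Lemma.Orbits}(3), an operator $a$ is strip analytic exactly when $\eps_a^h$ decays exponentially for every coarse $h$.

\subsection{Strip analytic ghosts}
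One direction of the criterion uses amplification. The other is a duality argument; compare the use of duality in \cite[Theorem D]{FLZ}.

\begin{proof}[Proof of Theorem \ref{thmC}]
If (2) holds, then $X$ fails property A by \cite{SZ}. So (1) and (2) are equivalent by Theorem \ref{thmA}.

(3)$\Rightarrow$(2): Let $g$ be a noncompact strip analytic ghost. We may assume that $g\in\cstu(X)$, as otherwise we are done. The ghosts form an ideal of $\cstu(X)$, so after replacing $g$ by $g^*g$ we may also assume that $g\geq0$. Noncompactness gives disjoint finite sets $X_n$ with $\inf_n\|\chi_{X_n}g\chi_{X_n}\|>0$. Let $G_n$ be $\chi_{X_n}g\chi_{X_n}$ divided by its norm. This is a ghost sequence, because $\|G_n\delta_x\|^2\leq\langle G_n\delta_x,\delta_x\rangle$.

For each $m\in\N$, apply Proposition \ref{Prop.Amplify} with $d'=d$, $R=m$, $V=N_X(m)$, $N=C_0V$, $k=N^2$ and $T=1$. We obtain $W_m=UG_{n_m}$, where $n_1<n_2<\cdots$. Given $A,B$, put $s=\|\chi_AG_{n_m}\chi_B\|$. Then
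\[
\|\chi_AW_m\chi_B\|\leq\min\big\{C_0(s^{1/3}+N^{-1/2}),\ Ns\big\}\leq2C_0s^{1/3},
\]
as one sees by comparing $s$ with $N^{-3/2}$. By \eqref{Eq.Product}, the operator $a=\bigoplus_m32W_mW_m^*$ satisfies $\eps_a^h(2r)\leq C\eps_g^h(r)^{1/3}$ for every $h$. So $a$ is strip analytic. By Proposition \ref{Prop.Amplify}(3), no operator of finite propagation lies within distance $1$ of $a$.

(2)$\Rightarrow$(3): Take a strip analytic $a$ at distance greater than $1$ from $\cstu(X)$. This distance does not change if finitely many rows and columns of $a$ are set to zero. By weak compactness of bounded sets, we can therefore choose disjoint finite sets $F_m$ such that $a_m=\chi_{F_m}a\chi_{F_m}$ is at distance greater than $1$ from the operators of propagation at most $m$. The Hahn--Banach theorem gives unit vectors $\xi,\eta\in\ell_2(F_m,\ell_2)$ with
\[
\Big|\sum_{x,y\in F_m}a_{xy}\langle\xi(y),\eta(x)\rangle\Big|>1,\qquad\langle\xi(y),\eta(x)\rangle=0\ \text{ if }d(x,y)\leq m.
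\]
Let $g_m$ be the Schur product of $a_m$ with the kernel
\[
(x,y)\mapsto\Big\langle\frac{\xi(y)}{\|\xi(y)\|},\frac{\eta(x)}{\|\eta(x)\|}\Big\rangle,
\]
where $0/0=0$. Testing on the unit vectors $\|\xi(\cdot)\|$ and $\|\eta(\cdot)\|$ gives $\|g_m\|>1$. This Schur multiplier is contractive, so $g=\bigoplus_mg_m$ satisfies $\|\chi_Ag\chi_B\|\leq\|\chi_Aa\chi_B\|$ for all $A,B$. Thus $g$ is strip analytic and noncompact. The entries of $g_m$ are bounded by $\eps_a^d(m)$, which tends to zero as $a\in\cstql(X)$. So $g$ is a ghost.
\end{proof}

The next observation explains why the chain in Theorem \ref{thmA} starts at $\APs(X)$. The \emph{Hamming cube} is the set of finite subsets of $\N$ with the metric $|A\triangle B|$. The space of Arzhantseva, Guentner and \v{S}pakula \cite{AGS} fails property A, and its wall structures embed it coarsely into this cube. The Schur multipliers used below are familiar from \cite{GH}.

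\begin{proposition}\label{Prop.Cube}
If $X$ admits a coarse embedding $q$ into the Hamming cube, then $\APs(X)=\cstu(X)$.
\end{proposition}

\begin{proof}
Both algebras depend only on the coarse structure, so we may assume that $d(x,y)=|q(x)\triangle q(y)|+1$ for $x\neq y$. Let $a$ be strip analytic. By \cite[Theorem 8.2]{Bra}, the modulus $\eps^d_a$ of such an operator decays exponentially.

For independent random signs $(\theta_i)_i$, the map $h(x)=\sum_{i\in q(x)}\theta_i$ is $1$-Lipschitz. By Lemma \ref{Lemma.Orbits}(1), the $k$-th derivative of the orbit of $a$ under $h$ is bounded by $C^{k+1}k!$, uniformly in the signs. So $F(t)=\E\,\sigma_{h,t}(a)$ is real analytic in norm. Its entries are $(\cos t)^{|q(x)\triangle q(y)|}a_{xy}$, so each $F^{(k)}(\pi/2)$ has finite propagation. The image of $F$ in the Banach space $\cB(\ell_2(X))/\cstu(X)$ therefore vanishes identically, and $a=F(0)\in\cstu(X)$.
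\end{proof}

\subsection{An example without expanders}
We prescribe the ghost first and then build a graph for which it decays exponentially. Given $m,n\in\N$, let $\Omega=\{0,1\}^m\times[n]$ and let $q\colon\Omega\to\{0,1\}^m$ be the projection. Call a pair $\{x,y\}$ \emph{eligible} if $q(x)$ and $q(y)$ differ in exactly one coordinate. Define $g_{xy}=1/(mn)$ for eligible pairs, and $g_{xy}=0$ otherwise. So $g$ is a symmetric stochastic matrix.

\begin{lemma}\label{Lemma.Graphs}
For each $s\in\N$ there are $m,J\geq s$, $n\in\N$, sets $E_1,\dots,E_J$ of eligible pairs, and $Y\subseteq\Omega$ with $|Y|\geq\frac34|\Omega|$, such that $E_J$ contains all eligible pairs and:
\begin{enumerate}
\item if no edge of $E_j$ joins $A$ to $B$, then $\|\chi_Ag\chi_B\|\leq4\cdot2^{-j}$;
\item each point of $Y$ has degree at most $2^{15j}$ in $E_j$;
\item no simple path of length at most $s$ in $E_1\cup\dots\cup E_s$ which starts in $Y$ changes the same coordinate of $q$ twice.
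\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_j=8\cdot64^j$, choose $m\geq32s^3(2D_s)^s$, and let $n$ be large. Let $J$ be the least index with $D_J\geq mn$. Put each eligible pair in $E_j$ independently with probability $\min\{1,D_j/(mn)\}$.

By Markov's inequality, a given point violates (2) with probability at most $\sum_j2^{-15j}D_j\leq1/32$. Counting paths, it violates (3) with probability at most $s^3(2D_s)^s/m\leq1/32$. Let $Y$ consist of the points violating neither. Then $|Y|\geq\frac34|\Omega|$ with probability at least $3/4$.

It suffices to show that (1) holds with probability tending to $1$ as $n\to\infty$. The case $j=J$ is trivial. Let $j<J$ and $\eps=4^{-j}$, and suppose that $\|\chi_Ag\chi_B\|>4\sqrt\eps$. Let $P$ be the adjacency matrix of $\{0,1\}^m$ divided by $m$. Let $\alpha(v)$ and $\beta(v)$ be the densities of $A$ and $B$ in $q^{-1}(v)$, and put $A'=\{\alpha\geq\eps\}$ and $B'=\{\beta\geq\eps\}$. As $\|\chi_Ag\chi_B\|=\|\sqrt\alpha P\sqrt\beta\|$, we have $\|\chi_{A'}P\chi_{B'}\|>2\sqrt\eps$.

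Successively delete from this $A'$-by-$B'$ matrix any row or column whose current sum is less than $\eps$. If nothing were left, the matrix would be the sum of a nonnegative matrix with row sums at most $\eps$ and one with column sums at most $\eps$. The Schur test would then bound its norm by $2\sqrt\eps$. So there is a nonempty submatrix, indexed by $A''\times B''$, all of whose row and column sums are at least $\eps$.

Put $l=|A''|+|B''|$. At least $\eps^3mn^2l/4$ eligible pairs join $A\cap q^{-1}(A'')$ to $B\cap q^{-1}(B'')$. The probability that none of them is in $E_j$ is at most $e^{-2nl}$. Given $A''$ and $B''$, there are at most $2^{nl}$ possibilities for these two sets. So (1) fails with probability at most $J\,4^{2^m}e^{-n}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
For each $s$, build a graph $\Gamma_s$ from the data of Lemma \ref{Lemma.Graphs} as follows. Make each $x\in Y$ the root of a binary tree of depth $15J$. For each $\{x,y\}\in E_j$ with $x,y\in Y$, join a vertex of depth $15j$ in the tree of $x$ to a vertex of depth $15j$ in the tree of $y$ by a new path of length $2j$. Call this path a \emph{bridge of level $j$}. By (2), the endpoints of bridges can be chosen distinct, so that all degrees are at most $4$. Let $X$ be a coarse disjoint union of the components of all the $\Gamma_s$. Let $\rho$ be the graph distance, which is infinite between components.

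Let $g_s=\chi_Yg\chi_Y$, acting on the roots of $\Gamma_s$. Its entries are at most $1/s$, and testing on the indicator of $Y$ gives $\|g_s\|\geq1/2$. Roots joined in $E_j$ are at distance at most $32j$, so $\eps^\rho_{g_s}(32j+1)\leq4\cdot2^{-j}$ for all $j\geq1$. Coarse maps are Lipschitz for $\rho$. Hence $\bigoplus_sg_s$ is a noncompact strip analytic ghost, and \eqref{Eq.Braga} holds by Theorem \ref{thmC}.

Suppose that $L$-Lipschitz maps $f_i\colon\Lambda_i\to X$ witness that $X$ weakly contains expanders. Only finitely many components of $X$ are within distance $L$ of another one. So, for large $i$, the image of $f_i$ lies in a single component of some $\Gamma_{s_i}$, and $s_i\to\infty$.

For a vertex $z$, let $\ell(z)$ be its distance to the set of roots and let $o(z)$ be a nearest root. On the trees, $\ell$ is the depth. Along a bridge of level $j$, it rises from $15j$ to $16j$ and falls back. The map $o$ changes only across an edge at the midpoint of a bridge. Therefore
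\[
\pi(z)=\big(\ell(z),q(o(z))\big)\in\Z\times\{0,1\}^m\subseteq\ell_1
\]
is $2$-Lipschitz.

By the Poincar\'e inequality for $\ell_1$-valued maps on expanders, for each $\theta>0$ the map $\pi\circ f_i$ sends all but $\theta|\Lambda_i|$ vertices into a set whose diameter is bounded independently of $i$. If $\theta$ is small, expansion implies that these vertices include a connected set $\Sigma_i$ with $|\Sigma_i|\geq|\Lambda_i|/2$. Let $M_i$ be the $L$-neighborhood of $f_i(\Sigma_i)$. Then $M_i$ is connected, $|M_i|\to\infty$, and $\diam\pi(M_i)\leq t$ for an integer $t$ independent of $i$. Since degrees are bounded, we reach a contradiction once we bound the diameter of $M_i$.

If $M_i$ contains no entire bridge, then each simple path in $M_i$ consists of at most four pieces on which $\ell$ is strictly monotone. So $\diam(M_i)\leq4t$.

If $M_i$ contains an entire bridge, that bridge has level at most $t$, and so $\ell\leq16t$ on $M_i$. Every bridge whose midpoint lies in $M_i$ then has level at most $t$. Hence $o(M_i)$ is connected in $E_1\cup\dots\cup E_t$. Its image under $q$ has diameter at most $t$. When $s_i>t$, Lemma \ref{Lemma.Graphs}(3) shows that $o(M_i)$ contains no simple path of length $t+1$ in this graph. Thus $\diam(M_i)\leq32t^2+32t$.
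\end{proof}

\appendix
\section{Proofs of Lemmas \ref{Lemma.Cutoff} and \ref{Lemma.Frame}}\label{Appendix}

\begin{proof}[Proof of Lemma \ref{Lemma.Cutoff}]
For $j\geq1$, let $r_j=\inf\{r\geq1\mid\omega(r)^3\leq e^{-j}\}$. Then
\[
\sum_j\frac1{r_j}=\int_1^\infty\frac{|\{j\mid r_j<r\}|}{r^2}\,dr\leq3\int_1^\infty\frac{\log(1/\omega(r))}{r^2}\,dr<\infty .
\]
Choose $j_0$ with $\sum_{j\geq j_0}e/r_j<\arccos\kappa'$. Let $u$ be the convolution of the uniform probability densities on $[-e/r_j,e/r_j]$ for $j\geq j_0$. It is continuous, even, and nonincreasing on $[0,\infty)$, and it vanishes for $|\theta|\geq\arccos\kappa'$. For $m\geq1$,
\[
|\hat u(m)|\leq\prod_{j\geq j_0}\min\Big\{1,\frac{r_j}{em}\Big\}\leq\frac{C\omega(m)^3}{m^2}.
\]
Indeed, the first two factors give $Cm^{-2}$, and every factor with $j\leq3\log(1/\omega(m))$ is at most $1/e$. Define $\varphi(\cos\theta)=u(\theta)/u(0)$ for $|\theta|\leq\pi/2$. As $\cos(m\theta)$ is a polynomial of degree $m$ in $\cos\theta$, truncating the Fourier series of $u$ gives the required polynomials.
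\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma.Frame}]
Let $\Gamma$ be a $k$-by-$N$ matrix with independent standard real Gaussian entries. By \cite[Theorem II.13]{DS}, each of the events
\[
\|\chi_J\Gamma\|>\sqrt{|J|}+\sqrt N+t\quad\text{and}\quad s_{\min}(\Gamma)<\sqrt k-\sqrt N-t
\]
has probability at most $e^{-t^2/2}$, where $s_{\min}$ is the least singular value. Take $t^2=6|J|\log(ek/|J|)$ in the first and $t=\sqrt k/2$ in the second. There are at most $(ek/l)^l$ sets $J$ of size $l$, so the total probability is at most $\sum_{l\geq1}e^{-2l}+e^{-2}<1$. Outside these events, the projection $p$ onto the range of $\Gamma$ in $\C^k$ has rank $N$ and satisfies $\|\chi_Jp\|\leq4\|\chi_J\Gamma\|/\sqrt k$, which gives the estimate.
\end{proof}

\begin{thebibliography}{AGS12}

\bibitem[AG\v{S}12]{AGS} G.~Arzhantseva, E.~Guentner, and J.~\v{S}pakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

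\bibitem[BL06]{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem[Bra26]{Bra} B.~M. Braga, \emph{Dynamical \cstar-algebras and coarse geometry}, arXiv:2609.39762.

\bibitem[DS01]{DS} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the geometry of Banach spaces, Vol.~I, North-Holland, 2001, 317--366.

\bibitem[FLZ26]{FLZ} B.~Fu, K.~Li, and J.~Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem[GH10]{GH} E.~Guentner and N.~Higson, \emph{Weak amenability of CAT(0)-cubical groups}, Geom. Dedicata \textbf{148} (2010), 137--156.

\bibitem[Ing34]{Ing} A.~E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem[LZZ26]{LZZ} K.~Li, J.~Zhang, and J.~Zhu, \emph{$K$-theoretic comparison of Roe and quasi-local algebras via projections}, arXiv:2608.22439.

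\bibitem[Oza23]{Oza} N.~Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.

\bibitem[Roe88]{Roe} J.~Roe, \emph{An index theorem on open manifolds. I}, J. Differential Geom. \textbf{27} (1988), 87--113.

\bibitem[RW14]{RW} J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

\bibitem[Sak14]{Sak} H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216.

\bibitem[\v{S}Z20]{SZ} J.~\v{S}pakula and J.~Zhang, \emph{Quasi-locality and property A}, J. Funct. Anal. \textbf{278} (2020), 108299.

\end{thebibliography}

\end{document}
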